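\documentclass[aps,onecolumn,nobibnotes]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Weyl points of arbitrary charge in non-Abelian lattice gauge potentials:\\
optimal bounds and a protected quadruple-Weyl semimetal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$-component fermions hopping between nearest neighbors of a cubic lattice, with flux $\pi$ per plaquette and a uniform non-Abelian gauge potential. For $N=2$, a Rashba potential is known to produce double-Weyl points. We prove that the same class of models contains twofold Weyl points of every integer charge, with no on-site terms and no longer hoppings. For potentials lying in a lattice plane we find the largest possible charge for every $N$ and every degeneracy. A twofold node carries at most $N-1$ units when $N\geq3$, and this value is attained. A semimetal with only four twofold nodes, of charge $\pm n$ with $n\geq 3$, first occurs at $N=n+2$, and we count its Fermi arcs exactly. These planar potentials require tuning. We also give an explicit non-planar potential with $N=4$ that requires none. For all couplings $0<q<\pi/2$ its only zero-energy states are four symmetry-protected twofold nodes of charge $\pm4$.
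\end{abstract}

\maketitle

\section{Introduction}

A point where two energy bands touch in three dimensions is a source of Berry flux. Its integer charge $Q$ fixes the net number of Fermi arcs attached to it \cite{wan}. Generic touchings have $|Q|=1$, and rotation axes can protect $|Q|=2$ or $3$ \cite{fang}. Chiral cubic symmetry can protect $|Q|=4$ \cite{zhang,cui}, as observed in a photonic crystal \cite{chen}. This is the largest charge that crystal symmetry protects at a twofold node \cite{yu,pang}.

Synthetic gauge fields give a different way to produce these nodes. A cubic lattice with flux $\pi$ through every plaquette has four simple Weyl points \cite{hasegawa,dubcek}. Lepori, Fulga, Trombettoni and Burrello \cite{lftb} showed that, for two-component fermions, a uniform $SU(2)$ potential of Rashba type turns them into four twofold nodes of charge $\pm2$. They asked which multiple Weyl points can be obtained from more general non-Abelian potentials. Later studies treated other Abelian fluxes \cite{bflt} and position-dependent $SU(2)$ potentials \cite{liu}. To our knowledge the question has remained open.

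The closest result is due to Dantas, Pe\~na-Benitez, Roy and Sur\'owka \cite{dantas}; see also the remarks on multi-component fermions in Ref.~\cite{lbg}. In the continuum, $n$ Weyl fermions in a constant planar $SU(2)$ field of spin $(n-1)/2$ form a twofold node of charge $n$, by the mechanism at work in rhombohedral graphene \cite{min}. In the lattice model of Ref.~\cite{dantas}, however, this field is an on-site coupling. A lattice gauge potential acts through unitary link matrices, and exponentiating the potential generates terms that in general split the node. Similarly, the minimal two-band model of the charge-4 node \cite{cui} relies on hopping along the body diagonals.

Here we allow only unitary nearest-neighbor links, as in Ref.~\cite{lftb}. We call a potential \emph{planar} if its $z$ component vanishes, as it does for the Rashba potential. Our results are the following.

\begin{enumerate}
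\item[(I)] For a planar potential with $N$ components, an isolated node of degeneracy $2g$ obeys
\begin{equation}\label{bound}
|Q|\leq\begin{cases}N&\text{if }2g\geq N,\\ N-1&\text{if }2g<N.\end{cases}
\end{equation}
The bound is attained for all $1\leq g\leq N$. The double-Weyl point of Ref.~\cite{lftb} is the only twofold planar node with $|Q|=N>1$.

\item[(II)] For every $n\geq2$ there is a planar potential with $N=n+1$ that has twofold nodes of charge $\pm n$. There is also one with $N=n+2$ whose only zero-energy states are four such nodes. For $n\geq3$, neither value of $N$ can be lowered.

\item[(III)] An explicit non-planar potential with $N=4$ has, for a whole interval of couplings, exactly four zero-energy points. They are twofold, have charge $\pm4$, and are protected by symmetry.
\end{enumerate}

Results (I) and (II) determine the charges available to twofold nodes of planar potentials. They also show that the continuum count $N=n$ of Ref.~\cite{dantas} fails for these lattice potentials as soon as $n\geq3$, by exactly one component. Result (III) doubles the protected charge of Ref.~\cite{lftb} on the same lattice and reaches the crystallographic limit.

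Section~\ref{sec:lattice} sets up the model. Section~\ref{sec:planar} derives (I) and (II) and then treats the surface states. Section~\ref{sec:cubic} derives (III), and Section~\ref{sec:outlook} discusses what remains open. Three auxiliary calculations are collected in the Appendices.

\section{The $\pi$-flux lattice with $N$ components}
\label{sec:lattice}

Let $A_x,A_y,A_z$ be constant Hermitian $N\times N$ matrices and $U_j=e^{iA_j}$. The Hamiltonian is
\begin{equation}\label{real}
H=-\omega\sum_{\vec r,j}e^{i\theta_j(\vec r)}\,c^\dagger_{\vec r+\hat j}\,U_j\,c_{\vec r}+\text{H.c.},
\end{equation}
with
\begin{equation}
e^{i\theta_x}=-i,\qquad e^{i\theta_y}=(-1)^{x+y},\qquad e^{i\theta_z}=-i(-1)^{x+y}.
\end{equation}
These phases give flux $\pi$ in every plaquette, so they are gauge equivalent to those of Ref.~\cite{lftb}. We set $2\omega=1$ and introduce Pauli matrices $\tau_j$ for the two sublattices, with $\tau_z=(-1)^{x+y}$. Fourier transformation gives
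\begin{equation}\label{bloch}
H(\vec k)=\sum_{j}\tau_j\otimes\sin(k_j-A_j).
\end{equation}
Momenta are identified modulo $2\pi$ and modulo $(\pi,\pi,0)$. The trace of $A_j$ only shifts $k_j$, so there is no difference between $U(N)$ and $SU(N)$ potentials.

By a \emph{node} we mean an isolated momentum at which $H(\vec k)$ is singular. Its degeneracy is $\dim\ker H$. Its charge $Q$ is the Chern number of the negative-energy bands on a small surrounding sphere, with the sign chosen so that $\vec k\cdot\vec\tau$ has $Q=+1$. Since
\begin{equation}\label{shift}
H(\vec k+\pi\hat j)=-\tau_jH(\vec k)\tau_j ,
\end{equation}
nodes come in \emph{quartets} with charges $Q,Q,-Q,-Q$. For $\vec A=0$ there is one quartet, located at $\sin k_x=\sin k_y=\sin k_z=0$. Its node at the origin has degeneracy $2N$ and charge $N$.

\section{Planar potentials}
\label{sec:planar}

In this Section $A_z=0$. We write $X=\sin(k_x-A_x)$ and $Y=\sin(k_y-A_y)$, so that
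\begin{equation}\label{block}
H(\vec k)=\begin{pmatrix}\sin k_z&D\\ D^\dagger&-\sin k_z\end{pmatrix},\qquad D=X-iY,\qquad P(k_x,k_y)\equiv\det D .
\end{equation}
The energies are $\pm(\sin^2k_z+d_i^2)^{1/2}$, where $d_i$ are the singular values of $D$. A degeneracy at non-zero energy therefore extends along $k_z$. Every isolated band touching lies at zero energy, at $\sin k_z=0$ and at an isolated zero of $P$. Its degeneracy is $2g$, with $g=\dim\ker D$.

We use two standard facts, proved in Appendix~\ref{app:winding}:
\begin{enumerate}
\item[(a)] The charge of a node at $k_z=0$ is minus the winding number of $P$ around it.
\item[(b)] If $P$ vanishes there to order $\nu$, then $|Q|\leq\nu$.
\end{enumerate}
For example, the Rashba potential $\vec A=q(\sigma_x,\sigma_y,0)$ gives
\begin{equation}\label{rashba}
P=\sin^2k_x-\sin^2k_y-2i\cos^2q\,\sin k_x\sin k_y .
\end{equation}
For $0<q<\pi/2$ the origin has $Q=2$ and $g=1$, in agreement with Ref.~\cite{lftb}.

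\subsection{Upper bounds on the charge}
\label{sec:upper}

We move the node to $\vec k=0$ by adding scalars to $A_x$ and $A_y$. Define
\begin{equation}
C_j=\cos A_j,\qquad S_j=\sin A_j,\qquad C=C_x-iC_y,\qquad S=S_x-iS_y .
\end{equation}
Then $D(0)=-S$.

\emph{The bound $|Q|\leq N$.} Let $k_\pm=(k_x\pm k_y)/2$ and $p_\pm=\tan k_\pm$. The addition formulas give
\begin{equation}
D=\cos k_+\cos k_-\,B(p_+,p_-),\qquad B=-S+p_+C+p_-C^\dagger+p_+p_-S^\dagger .
\end{equation}
Write $\det B=\sum_{i,l=0}^Nf_{il}\,p_+^ip_-^l$. For real arguments,
\begin{equation}
B(p_+,p_-)=-p_+p_-\,B(-1/p_+,-1/p_-)^\dagger ,
\end{equation}
and hence $|f_{il}|=|f_{N-i,N-l}|$. If the lowest total degree in $\det B$ is $\nu$, the highest is therefore $2N-\nu$. Thus $\nu\leq N$, and (b) gives $|Q|\leq N$.

If $|Q|=N$, then $\nu=N$ and $\det B$ is homogeneous of degree $N$. Since $2p_\pm\cos k_+\cos k_-=\sin k_x\pm\sin k_y$, the function $P$ is then a homogeneous polynomial of degree $N$ in $\sin k_x$ and $\sin k_y$. In particular,
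\begin{equation}\label{axes}
P(k,0)\propto\sin^Nk,\qquad P(0,k)\propto\sin^Nk .
\end{equation}

\emph{A sum rule at $|Q|=N$.} So far we have not used the unitarity of the links. Put $z=e^{ik}$. Then
\begin{equation}
-2iz\,D(k,0)=U_x+2zS_y-z^2U_x^\dagger,\qquad -2iz\sin k=1-z^2 .
\end{equation}
The first relation in Eq.~\eqref{axes}, with its constant fixed at $z=0$, becomes
\begin{equation}
\det\big(1+2zU_x^\dagger S_y-z^2U_x^{\dagger2}\big)=(1-z^2)^N .
\end{equation}
The terms of order $z^2$ in the logarithm give $\tr U_x^{\dagger2}+2\tr(U_x^\dagger S_y)^2=N$. We take the real part, and repeat the argument for $iD(0,k)$:
\begin{equation}\label{sumrule}
\re\tr(U_x^\dagger S_y)^2=\tr S_x^2,\qquad \re\tr(U_y^\dagger S_x)^2=\tr S_y^2 .
\end{equation}
In the Hilbert--Schmidt norm these identities read
\begin{align}
\|U_x^\dagger S_y-S_yU_x\|^2&=2\tr S_y^2-2\tr S_x^2,\\
\|U_y^\dagger S_x-S_xU_y\|^2&=2\tr S_x^2-2\tr S_y^2 .
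\end{align}
The two right-hand sides add up to zero, so both norms vanish.

From $U_x^\dagger S_y=S_yU_x$ and unitarity we also get $S_yU_x^\dagger=U_xS_y$. These two equations say $[C_x,S_y]=\pm i\{S_x,S_y\}$ with both signs. The same holds with $x$ and $y$ exchanged, so
\begin{equation}\label{clifford}
\{S_x,S_y\}=[C_x,S_y]=[C_y,S_x]=0 .
\end{equation}
Inserting this in $D(k,0)=C_x\sin k-S_x\cos k+iS_y$, we find
\begin{equation}
-D(k,0)\,D(-k,0)=\sin^2k-(S_x^2-S_y^2).
\end{equation}
By Eq.~\eqref{axes}, the determinant of this matrix is proportional to $\sin^{2N}k$. All eigenvalues of the Hermitian matrix $S_x^2-S_y^2$ therefore vanish, and
\begin{equation}\label{square}
S^2=S_x^2-S_y^2=0 .
\end{equation}
A matrix with zero square has rank at most $N/2$. Thus $|Q|=N$ requires $2g\geq N$, which proves Eq.~\eqref{bound}.

\emph{Uniqueness of the Rashba potential.} A twofold node with $|Q|=N>1$ must have $N=2$ and $S\neq0$. By Eq.~\eqref{square}, $S_x$ and $S_y$ have the same kernel. They cannot have rank one, because non-zero multiples of the same projector do not anticommute. They are therefore invertible and anticommuting, hence traceless. In a suitable basis, $S_x=\sigma_x\sin q$ and $S_y=\sigma_y\sin q$.

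Each $C_j$ commutes with both, so $C_j=\pm\cos q$. The signs are removed by shifting $k_j$ by $\pi$ and conjugating with a Pauli matrix. Up to a momentum shift and a change of basis, the links are those of Ref.~\cite{lftb}.

\emph{A parity rule.} Suppose that $P$ has finitely many zeros per period. From its definition,
\begin{equation}\label{conj}
P(k_x+\pi,k_y)=(-1)^N\overline{P(k_x,k_y)},\qquad P(k_x,k_y+\pi)=\overline{P(k_x,k_y)} .
\end{equation}
Take a square of side $\pi$ in the plane $k_z=0$, aligned with the axes and with no zero on its boundary. It contains one node from each quartet. By Eq.~\eqref{conj}, opposite sides contribute equally to the change of $\arg P$ around the boundary. Two consecutive sides take $P$ to $(-1)^NP$, so they contribute $N\pi$ modulo $2\pi$. Hence
\begin{equation}\label{parity}
\sum_{\text{quartets}}|Q|\equiv N\pmod 2 .
\end{equation}

For $n\geq3$, Eq.~\eqref{bound} shows that a twofold node of charge $n$ needs $N\geq n+1$. If its quartet is the only one, Eq.~\eqref{parity} excludes $N=n+1$, so $N\geq n+2$. These are the minimality claims in (II).

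\subsection{Twofold Weyl points of charge $n$}
\label{sec:construction}

We now take $N=n+r$ with $r=1$ or $2$. The construction starts from $n$ cones of equal chirality and different shapes at the origin. They are weakly coupled to $r$ further components, whose cones lie at $(\pi/2,\pi/2)$. Virtual transitions through these components generate couplings that the links of the first $n$ components cannot supply by themselves.

\emph{The potential.} Label a basis $e_m$ of $\mathbb C^n$ by $m=-J,\dots,J$, where $J=(n-1)/2$. Define
\begin{equation}
\Gamma_xe_m=e_{-m},\qquad \Gamma_ye_m=\lambda_me_{-m},\qquad \lambda_m=e^{i\pi m/(2n)} .
\end{equation}
Both matrices are Hermitian and square to one, and $\Gamma_x\Gamma_y=\diag(\lambda_m)$. The $\lambda_m$ are distinct, and $|\arg\lambda_m|<\pi/4$.

Let $a$ and $b$ be Hermitian matrices commuting with $\Gamma_x$ and $\Gamma_y$, respectively:
\begin{equation}\label{commutant}
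a_{ml}=a_{-m,-l},\qquad b_{ml}=\bar\lambda_m\lambda_l\,b_{-m,-l}.
\end{equation}
Their entries with $m+l<0$ are restricted only by Hermiticity, and they fix those with $m+l>0$. On the antidiagonal, the conditions are $a_{-m,m}\in\mathbb R$ and $b_{-m,m}\in\lambda_m\mathbb R$.

Let $Z=1$ for $r=1$ and $Z=\sigma_z$ for $r=2$. Let $a'$ be a Hermitian and $b'$ a real diagonal $r\times r$ matrix. Finally, let $W$ be an $n\times r$ matrix, with first column $w$ and, for $r=2$, second column $w'$. For small $\epsilon>0$ we set
\begin{align}
X&=O\,\big[\Gamma_x\sin(k_x+\epsilon^2\Gamma_xa)\oplus\cos(k_x+\epsilon^2a')\big]\,O^\dagger,
\qquad O=\exp\Big[\epsilon\begin{pmatrix}0&W\\-W^\dagger&0\end{pmatrix}\Big],\label{X}\\
Y&=\Gamma_y\sin(k_y+\epsilon^2\Gamma_yb)\oplus Z\cos(k_y+\epsilon^2b').\label{Y}
\end{align}
These matrices come from the gauge potential
\begin{align}
A_x&=O\Big[\big(\tfrac\pi2(1-\Gamma_x)-\epsilon^2\Gamma_xa\big)\oplus\big(-\tfrac\pi2-\epsilon^2a'\big)\Big]O^\dagger,\\
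A_y&=\big(\tfrac\pi2(1-\Gamma_y)-\epsilon^2\Gamma_yb\big)\oplus\big(-\tfrac\pi2Z-\epsilon^2b'\big).
\end{align}
We will choose $a,b,w$ so that $P$ vanishes to order $n$ at the origin, exactly and at finite $\epsilon$.

\emph{The scaling limit.} Put $(k_x,k_y)=\epsilon^2(\xi_x,\xi_y)$ and multiply $D$ on both sides by $\epsilon^{-1}1_n\oplus1_r$. The resulting matrix $\widetilde D$ is real-analytic in $\xi$ and in all parameters, including at $\epsilon=0$. There it equals
\begin{equation}
\widetilde D\big|_{\epsilon=0}=\begin{pmatrix}\Gamma_x\xi_x+a+WW^\dagger-i(\Gamma_y\xi_y+b)&W\\ W^\dagger&1-iZ\end{pmatrix}.
\end{equation}
Since $(1-iZ)^{-1}=(1+iZ)/2$, eliminating the lower block leaves the Schur complement
\begin{equation}\label{Deff}
D_{\rm eff}=\Gamma_x\xi_x-i\Gamma_y\xi_y+M,
\end{equation}
where
\begin{equation}
M=E-iF,\qquad E=a+\tfrac12WW^\dagger,\qquad F=b+\tfrac12WZW^\dagger .
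\end{equation}
Let $\Phi$ be the list of Taylor coefficients in $\xi$, of degree less than $n$, of $\det\widetilde D=\epsilon^{-2n}P(\epsilon^2\xi)$. The condition to be solved is $\Phi=0$. It consists of $n(n+1)$ real equations.

\emph{A solution at $\epsilon=0$.} Consider the set of labels
\begin{equation}
\mathcal I=\{J,\,-(J-1),\,J-2,\,\dots\},
\end{equation}
which ends at absolute value $0$ or $1/2$. It contains exactly one label from each pair $\pm m$, and consecutive absolute values appear with opposite signs. Choose
\begin{equation}\label{base}
w=w^0\equiv\sum_{m\in\mathcal I}e_m,\qquad w'=0,\qquad a_{ml}=b_{ml}=-\tfrac12w^0_mw^0_l\quad\text{for }m+l\leq0 .
\end{equation}
This respects the antidiagonal conditions, because $w^0_mw^0_{-m}=0$ for $m\neq0$. It gives $M_{ml}=0$ for $m+l\leq0$. For $m+l=1$, Eq.~\eqref{commutant} gives
\begin{equation}
M_{ml}=\tfrac12(1-i)\,w^0_mw^0_l-\tfrac12(1-i\bar\lambda_m\lambda_l)\,w^0_{-m}w^0_{-l}.
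\end{equation}
By the choice of $\mathcal I$, exactly one of the two products of components of $w^0$ is non-zero. Moreover, $|\arg(\bar\lambda_m\lambda_l)|<\pi/2$. None of these entries vanishes.

The matrix $T=\Gamma_xM$, with entries $T_{ml}=M_{-m,l}$, is therefore strictly upper triangular, with all $T_{m,m+1}\neq0$. It is a single Jordan block, as in Refs.~\cite{min,dantas}, and has rank $n-1$. We have
\begin{equation}\label{triangular}
\Gamma_xD_{\rm eff}=\diag(\ell_m)+T,\qquad \ell_m=\xi_x-i\lambda_m\xi_y .
\end{equation}
The determinant is $\prod_m\ell_m$, which is homogeneous of degree $n$. Thus $\Phi=0$.

\emph{The solution is regular.} We claim that the derivative of $\Phi$ with respect to $(a,b,w)$ is surjective at the point \eqref{base}. Appendix~\ref{app:basis} shows that variations of $T$ on and below the diagonal produce every variation of $\Phi$. These are the variations of $M_{ml}$ with $m+l\leq0$. This set of indices is symmetric under $m\leftrightarrow l$. It is therefore enough to produce arbitrary Hermitian variations of $E$ and $F$ on it.

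Take $m\in\mathcal I$ with $m\neq0$. On the antidiagonal,
\begin{equation}
\delta E_{-m,m}=\delta a_{-m,m}+\tfrac12\delta w_{-m},\qquad
\delta F_{-m,m}=\delta b_{-m,m}+\tfrac12\delta w_{-m}.
\end{equation}
Their difference ranges over $\mathbb R+\lambda_m\mathbb R=\mathbb C$, because $\lambda_m$ is not real. The complex number $\delta w_{-m}$ then fixes their sum. The entries with $m+l<0$, and the entry $(0,0)$ when $n$ is odd, are adjusted freely by the remaining entries of $\delta a$ and $\delta b$. This proves the claim.

The implicit function theorem now applies. For every small $w'$ there is a regular solution $(a,b,w)$ of $\Phi=0$ at $\epsilon=0$, which tends to \eqref{base} as $w'\to0$. It does not involve $a'$ or $b'$. For any fixed $a'$ and $b'$, a second application continues it to a solution depending analytically on small $\epsilon$. For these potentials, all Taylor coefficients of $P$ of degree less than $n$ vanish at the origin.

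\emph{Charge, degeneracy and dispersion.} The function $P$ and its derivatives up to order $n$ differ by $O(\epsilon)$, uniformly in momentum, from those of
\begin{equation}\label{P0}
P_0=\det\Gamma_x\;\det(\cos k_x-iZ\cos k_y)\prod_m(\sin k_x-i\lambda_m\sin k_y).
\end{equation}
Let $k_\perp=(k_x^2+k_y^2)^{1/2}$. In a fixed small disk around the origin, $|P_0|$ is bounded below by a positive multiple of $k_\perp^n$, since $\re\lambda_m>0$. Taylor's theorem gives $P-P_0=O(\epsilon k_\perp^n)$.

For small $\epsilon$, the origin is therefore the only zero of $P$ in the disk. Its winding number is that of $P_0$, namely $-n$, so $Q=n$. The rank of $\widetilde D(0)$ is $N-1$ at $\epsilon=0$ and cannot drop for small $\epsilon$. Hence $g=1$ and the node is twofold. The smallest singular value of $D$ is then comparable to $|P|$, and the two central bands obey
\begin{equation}\label{dispersion}
\mathcal E^2\asymp k_z^2+k_\perp^{2n},
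\end{equation}
where $\asymp$ means that the ratio stays between two positive constants.

Modulo $\pi$, the only other zero of $P_0$ is $(\pi/2,\pi/2)$. Any other zero of $P$ must be close to it. For $r=1$ we take $a'=b'=0$. This zero of $P_0$ is non-degenerate, so it continues to one non-degenerate zero of $P$. The model with $N=n+1$ thus has exactly eight nodes: a quartet of charge $\pm n$ and a quartet of simple Weyl points. By Eq.~\eqref{parity}, a second quartet cannot be avoided.

\emph{Sharpness of Eq.~\eqref{bound}.} The numbers $N$, $g$ and $Q$ add under direct sums. For $2g\geq N$, combine $N-g$ Rashba doublets with $2g-N$ components having $\vec A=0$. This gives $Q=N$. For $2g<N$, combine the model above, with $n=N-g$ and $r=1$, with $g-1$ components having $\vec A=0$. This gives $Q=N-1$. The proof of (I) is complete.

\subsection{A semimetal with only four nodes}
\label{sec:four}

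For $r=2$ the two extra cones have opposite chirality. We now choose $w'$, $a'$ and $b'$ so that they acquire a gap.

Write $(k_x,k_y)=(\pi/2,\pi/2)+(\kappa_x,\kappa_y)$ and $h=|\kappa|+\epsilon^2$. From Eqs.~\eqref{X} and \eqref{Y}, the blocks of $D$ are
\begin{align}
D_{11}&=\Gamma_x-i\Gamma_y+O(h),\\
D_{12}&=D_{21}^\dagger=-\epsilon\,\Gamma_xW+O(\epsilon h),\\
D_{22}&=-\kappa_x+iZ\kappa_y+\epsilon^2\big(W^\dagger\Gamma_xW-a'+iZb'\big)+O(h^2).
\end{align}
The matrix $\Omega=\{\Gamma_x,\Gamma_y\}=\diag(2\re\lambda_m)$ is positive and commutes with both $\Gamma_j$. One has $(\Gamma_x-i\Gamma_y)^{-1}=\Omega^{-1}(i\Gamma_x+\Gamma_y)$. Eliminating the first block therefore leaves
\begin{equation}
\Sigma=-\kappa_x+iZ\kappa_y+\epsilon^2\big[W^\dagger(G_1+iG_2)W-a'+iZb'\big]+O(h^2),
\end{equation}
with the Hermitian matrices
\begin{equation}
G_1=\Gamma_x-\Omega^{-1}\Gamma_x\Gamma_y\Gamma_x,\qquad G_2=-\Omega^{-1}\Gamma_x .
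\end{equation}

We fix the parameters in the following order. First take $w'=t\,\Gamma_xw^0$ with small $t>0$, and let $W_0=(w,w')$ be given by the corresponding solution at $\epsilon=0$. The off-diagonal entry of $W_0^\dagger G_2W_0$ is
\begin{equation}
\gamma=-t\,w^\dagger\Omega^{-1}w^0 .
\end{equation}
It is non-zero, because $w\to w^0$ as $t\to0$ and $\Omega$ is positive. Next set $a'=W_0^\dagger G_1W_0$, and choose $Zb'$ to cancel the diagonal of $W_0^\dagger G_2W_0$. Finally continue the solution to small $\epsilon$, so that $W=W_0+O(\epsilon)$. Then
\begin{equation}
\Sigma=\begin{pmatrix}-\kappa_x+i\kappa_y&i\epsilon^2\gamma\\ i\epsilon^2\bar\gamma&-\kappa_x-i\kappa_y\end{pmatrix}+O(h^2+\epsilon^3).
\end{equation}
Both singular values of the displayed matrix equal $(|\kappa|^2+\epsilon^4|\gamma|^2)^{1/2}\asymp h$, while the remainder is $o(h)$. For small $\epsilon>0$, the matrix $D$ is thus invertible in a fixed neighborhood of $(\pi/2,\pi/2)$. Only the quartet of charge $\pm n$ remains, which completes the proof of (II).

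\subsection{Fermi arcs on a diagonal surface}
\label{sec:arcs}

The surface states can be counted without any expansion in momentum. We use the usual root-counting argument for chiral chains \cite{ryu,thiang}. Consider any planar potential whose only zero-energy states form one quartet of charge $\pm n$, with a node at the origin. Restrict the lattice to $x-y\geq0$. The conserved momenta are $k_z$ and $k_+$, the latter modulo $\pi$. The nodes project to $k_+=0$ and $\pi/2$, and we fix $k_+$ away from these values.

The in-plane Hamiltonian $H_{xy}$ anticommutes with $\tau_z$ also in the half-space, so $H^2=H_{xy}^2+\sin^2k_z$. We need the zero modes of $H_{xy}$. Write $D^\dagger=B_+e^{ik_-}+B_-e^{-ik_-}$, and let $\psi_l$ be the amplitude on the layer $x-y=l$. The zero modes obey
\begin{equation}
B_+\psi_{l+2}+B_-\psi_l=0,\qquad B_-^\dagger\psi_{l+1}+B_+^\dagger\psi_{l-1}=0,\qquad l=0,2,4,\dots,
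\end{equation}
with $\psi_{-1}=0$.

The second equation says that $B_-^\dagger+zB_+^\dagger$ annihilates the series $\sum_{i\geq0}\psi_{2i+1}z^i$. The determinant of this matrix is not identically zero, so the odd layers are empty. The number of decaying solutions of the first equation is the number of roots of $\det(B_+z+B_-)$ in $|z|<1$, with multiplicity. This follows from the Weierstrass normal form of the matrix pencil.

On the circle $z=e^{2ik_-}$, the last determinant equals $e^{iNk_-}\bar P$. Let $\pi v(k_+)$ be the change of $\arg P$ as $k_-$ increases by $\pi$. By the argument principle, there are $(N-v)/2$ zero modes. By (a), $v$ jumps by $\pm2n$ across $k_+=0$. By Eq.~\eqref{conj}, $v(k_++\pi/2)=-v(k_+)$. Thus $v=\pm n$, and the numbers of zero modes in the two halves of the surface Brillouin zone are exactly
\begin{equation}
\frac{N+n}{2}\qquad\text{and}\qquad\frac{N-n}{2}.
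\end{equation}
Each mode has $\tau_z=1$ and gives a surface band of energy $\sin k_z$.

For $N=n=2$ this reproduces, for all $0<q<\pi/2$, the pairs of arcs found numerically in Ref.~\cite{lftb}. For the model of Section~\ref{sec:four} the numbers are $n+1$ and $1$. Each of the lines $k_z=0,\pi$ then carries $n$ open arcs and one closed Fermi line.

\section{The cubic $SU(4)$ model}
\label{sec:cubic}

A planar potential with four components cannot give a twofold node of charge $4$. We now show that a potential along all three axes can, and that it needs no tuning.

Let $\sigma_j$ and $\mu_j$ be two sets of Pauli matrices acting on the four components, and number the axes $j=1,2,3$. With $\zeta=e^{2\pi i/3}$, define
\begin{equation}\label{cubicA}
A_j=q\,\sigma_j\otimes\eta_j,\qquad
\eta_j=\cos\frac{2\pi j}{3}\,\mu_x+\sin\frac{2\pi j}{3}\,\mu_y=\begin{pmatrix}0&\zeta^{-j}\\ \zeta^j&0\end{pmatrix}.
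\end{equation}
The $\eta_j$ are the $120^\circ$ pseudospin operators familiar from $e_g$ orbitals \cite{kugel}. Since $(\sigma_j\eta_j)^2=1$, Eq.~\eqref{bloch} becomes
\begin{equation}\label{cubicH}
H(\vec k)=\sum_j\tau_j\big(\cos q\sin k_j-\sin q\cos k_j\,\sigma_j\eta_j\big).
\end{equation}

\subsection{Quadruple-Weyl points}

The determinant of this $8\times8$ matrix has a closed form. Set $\alpha=\cos^2q$, $\beta=\sin^2q$, and
\begin{equation}\label{invariants}
s=\sum_j\sin^2k_j,\quad c=\sum_j\cos^2k_j,\quad \Delta=\sum_j\zeta^{2j}\sin^2k_j,\quad \rho=|\Delta|^2,\quad\chi=\re\Delta^3 .
\end{equation}
Appendix~\ref{app:det} shows that $\det H=T_0+T_1+T_2+T_3+T_4$, where
\begin{equation}\label{det}
\begin{aligned}
9T_0&=\beta^4\,\big[16c^2\rho+\rho^2+8c\chi\big],\\
9T_1&=\alpha\beta^3\,\big[(32c^2+28sc)\rho+16\rho^2+16s\chi\big],\\
9T_2&=\alpha^2\beta^2\,\big[(16c^2+64sc+22s^2)\rho+16\rho^2+32(s-c)\chi\big],\\
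9T_3&=\alpha^3\beta\,\big[12s^3c+48s^2\rho\big],\\
T_4&=\alpha^4s^4 .
\end{aligned}
\end{equation}

We also have $\Delta=-\sum_j\zeta^{2j}\cos^2k_j$. Hence $|\Delta|\leq\min(s,c)$ and $|\chi|\leq\rho\min(s,c)$. The three terms containing $\chi$ are then bounded in modulus by $8c^2\rho$, $16sc\rho$ and $32sc\rho$, respectively. Every $T_i$ is non-negative, and
\begin{equation}\label{positive}
\det H(\vec k)\geq\Big(\cos^2q\sum_j\sin^2k_j\Big)^4 .
\end{equation}
For $0\leq q<\pi/2$, zero-energy states can occur only at the four points where all $\sin k_j$ vanish. The gap on a sphere around the origin stays open as $q$ is lowered to zero. The charge therefore keeps its value at $q=0$, which is $Q=4$.

To find the degeneracy, write $H(0)$ in blocks of $\mu_z$. It is off-diagonal, with lower block $-\sin q\sum_j\zeta^j\tau_j\sigma_j$. This block vanishes on the singlet of $\tau$ and $\sigma$. On the three triplet states its eigenvalues are $2\zeta^j\sin q$. For $0<q<\pi/2$, the matrix $H(0)$ thus has two zero eigenvalues, and three at each of $\pm2\sin q$. The node is twofold, and Eq.~\eqref{shift} gives the rest of the quartet.

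\subsection{Dispersion and symmetry protection}

The Hamiltonian \eqref{cubicH} has the following symmetries:
\begin{itemize}
\item rotations by $\pi$ about the three axes, represented by $\tau_j\sigma_j$;
\item the rotation by $2\pi/3$ about $(1,1,1)$, which permutes each of the triples $\tau_j$, $\sigma_j$, $\eta_j$ cyclically;
\item time reversal $\Theta=\tau_y\sigma_y\mu_x\mathcal K$, where $\mathcal K$ is complex conjugation.
\end{itemize}

In addition, $\mu_zH(\vec k)\mu_z=-H(-\vec k)$. Combined with $\Theta$, this makes the spectrum symmetric about zero at each $\vec k$. Call the two central energies $\pm\mathcal E$. Near the origin, $\det H\simeq64\beta^3\mathcal E^2$, while Eq.~\eqref{det} gives $\det H=16\beta^2\rho+4\alpha^3\beta s^3+O(s\rho+s^4)$. Therefore
\begin{equation}\label{cubicE}
\mathcal E^2\simeq\frac{\big|\sum_j\zeta^jk_j^2\big|^2}{4\sin^2q}+\frac{\cos^6q}{16\sin^4q}\,|\vec k|^6 .
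\end{equation}
The splitting is cubic along the body diagonals and quadratic in all other directions.

The protection follows from the symmetry argument of Refs.~\cite{zhang,cui}. The zero-energy doublet is the singlet of $\tau$ and $\sigma$, times the two states of $\mu$. On it, the twofold rotations are scalars and the threefold rotation turns $(\mu_x,\mu_y)$ by $2\pi/3$. Time reversal flips only $\mu_z$. Up to a multiple of the identity, a symmetric two-band Hamiltonian therefore has the form
\begin{equation}
H_{\rm eff}=\begin{pmatrix}d&\bar f\\ f&-d\end{pmatrix},\qquad
f=c_1\sum_j\zeta^jk_j^2+O(k^4),\qquad d=c_2\,k_1k_2k_3+O(k^5).
\end{equation}
Equation~\eqref{cubicE} shows that $c_1$ and $c_2$ are non-zero. They remain so under any sufficiently small smooth perturbation of $H(\vec k)$ that preserves the rotations and $\Theta$. The node then stays isolated and twofold, with charge $4$. This completes the proof of (III).

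\section{Outlook}
\label{sec:outlook}

Uniform gauge potentials on the $\pi$-flux lattice produce twofold Weyl points of every charge. For planar potentials, the largest charge of such a node is $1,2,2,3,4,5,\dots$ for $N=1,2,3,4,5,6,\dots$. The loss of one unit from $N=3$ onward comes from the unitarity of the links, through the sum rule \eqref{sumrule}.

We claim no symmetry protection for the planar nodes of Section~\ref{sec:construction}. Their potentials are explicit at leading order in $\epsilon$ and are defined by the implicit function theorem beyond it. By Eq.~\eqref{dispersion}, a translation-invariant perturbation of small size $\delta$ can close the gap only where $k_\perp=O(\delta^{1/n})$ and $k_z=O(\delta)$. The total charge in that region remains $n$. The potential \eqref{cubicA} is the better candidate for an experiment, since it depends on one angle whose precise value does not matter.

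We have not determined the largest charge available to a general non-planar potential. Section~\ref{sec:cubic} shows that it can exceed the planar bound. It would be useful to know whether it grows faster than linearly in $N$, and how Eq.~\eqref{bound} changes for the other rational fluxes considered in Ref.~\cite{bflt}.

\appendix

\section{Berry charge and order of vanishing}
\label{app:winding}

To prove (a), surround a node at $k_z=0$ by a small sphere and put $m=|\sin k_z|$. Write vectors as $(u,v)$ according to the blocks of Eq.~\eqref{block}. By the singular value decomposition of $D$, the negative-energy subspace is
\begin{align}
u&=-D\big(m+\sqrt{m^2+D^\dagger D}\,\big)^{-1}v&&\text{for }k_z\geq0,\\
v&=-D^\dagger\big(m+\sqrt{m^2+DD^\dagger}\,\big)^{-1}u&&\text{for }k_z\leq0 .
\end{align}
Thus $v$ trivializes the bundle on the upper hemisphere and $u$ on the lower one. On the equator they are related by the unitary matrix $-D(D^\dagger D)^{-1/2}$. Up to an overall sign, the Chern number is the winding number of its determinant, which equals that of $P$. The case $D=k_x-ik_y$ fixes the sign.

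Statement (b) is an elementary index bound of the type discussed in Ref.~\cite{arnold}. Multiply $P$ by a constant phase so that the degree-$\nu$ Taylor term of $\re P$ is non-zero. The function $R^{-\nu}(\re P)(R\cos\phi,R\sin\phi)$ extends analytically to complex $\phi$. As $R\to0$ it converges, uniformly for $|\mathrm{Im}\,\phi|\leq1$, to a non-zero trigonometric polynomial of degree at most $\nu$. By Hurwitz's theorem, it has at most $2\nu$ real zeros per period for small $R$. A loop of winding number $\pm Q$ meets the imaginary axis at least $2|Q|$ times. Hence $|Q|\leq\nu$.

\section{Variation of the triangular determinant}
\label{app:basis}

The statement needed here is an instance of the independence of the Mishchenko--Fomenko invariants at a regular nilpotent matrix \cite{kostant}. We give a direct proof.

Let $\mathcal D=\diag(\ell_m)+T$ be the matrix of Eq.~\eqref{triangular}. A variation of $T$ on and below the diagonal gives
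\begin{equation}
\delta\det\mathcal D=\sum_{m\leq l}\pi_{ml}\,\delta T_{lm},\qquad \pi_{ml}=(\mathcal D^{-1})_{ml}\prod_i\ell_i .
\end{equation}
Each $\pi_{ml}$ is a polynomial in $\xi$ of degree less than $n$. Expanding $\mathcal D^{-1}$ in powers of $T$ gives a sum over increasing paths from $m$ to $l$. The term of lowest degree comes from the path that visits every intermediate label. It is
\begin{equation}\label{lowest}
(-1)^{l-m}\,T_{m,m+1}\cdots T_{l-1,l}\;\frac{\prod_i\ell_i}{\ell_m\ell_{m+1}\cdots\ell_l},
\end{equation}
which is non-zero and has degree $n-1-(l-m)$.

For fixed $l-m$, the functions $1/(\ell_m\cdots\ell_l)$ are linearly independent. Indeed, no two $\ell_i$ are proportional. In any linear combination, the term with the smallest $m$ is the only one with a pole on the complex line $\ell_m=0$. Different values of $l-m$ give different degrees in Eq.~\eqref{lowest}. The $n(n+1)/2$ polynomials $\pi_{ml}$ are therefore independent, and they form a basis of the polynomials of degree less than $n$.

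\section{Determinant of the cubic model}
\label{app:det}

Put $p_j=\cos q\sin k_j$ and $z_j=-\zeta^j\sin q\cos k_j$. In blocks of $\mu_z$,
\begin{equation}
H=\begin{pmatrix}\vec p\cdot\vec\tau&R^\dagger\\ R&\vec p\cdot\vec\tau\end{pmatrix},\qquad R=\sum_jz_j\tau_j\sigma_j .
\end{equation}
We use the basis formed by the singlet $|0\rangle$ and the states $|j\rangle=-i\tau_j|0\rangle$. In it $R$ is diagonal, with entries
\begin{equation}
r_0=-(z_1+z_2+z_3),\qquad r_j=z_1+z_2+z_3-2z_j ,
\end{equation}
and $\vec p\cdot\vec\tau=iL$, where
\begin{equation}
L=\begin{pmatrix}0&-p_1&-p_2&-p_3\\ p_1&0&-p_3&p_2\\ p_2&p_3&0&-p_1\\ p_3&-p_2&p_1&0\end{pmatrix}.
\end{equation}
Exchange the two block rows of $H$, which is an even permutation, and expand in the diagonal entries. Since $L$ is antisymmetric, we obtain $\det H=\sum_{i=0}^4T_i$ with
\begin{equation}
T_i=(-1)^i\sum_{|I|=|I'|=i}(\det L_{II'})^2\prod_{m\notin I}r_m\prod_{l\notin I'}\bar r_l .
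\end{equation}
Here $I$ and $I'$ are subsets of $\{0,1,2,3\}$.

We abbreviate $x_j=p_j^2$, $x=\sum_jx_j$, $y_j=|z_j|^2$ and $y=\sum_jy_j$, and define
\begin{equation}
v_j=2z_j^2-\sum_iz_i^2,\qquad K=y^2-\sum_{i<j}y_iy_j,\qquad e=y_1y_2y_3,\qquad G=\sum_jx_j(y-2y_j).
\end{equation}
Since $z_j^2=\zeta^{2j}y_j$, we have $|v_1|^2=K-2y_2y_3$, and cyclically. For any $R'=u_0+\sum_ju_j\tau_j\sigma_j$, with diagonal entries $r'_m$, we will also need
\begin{equation}\label{trace}
\sum_{m,l}L_{ml}^2\,r'_m\bar r'_l=\tr\big[(\vec p\cdot\vec\tau)R'(\vec p\cdot\vec\tau)R'^\dagger\big]
=4\sum_jx_j\Big(|u_0|^2+2|u_j|^2-\sum_{i=1}^3|u_i|^2\Big).
\end{equation}

\emph{Terms $i=0$ and $i=4$.} We have $\det R=\sum_jz_j^2v_j$ and $\det L=x^2$, so
\begin{equation}\label{T04}
T_0=\Big|\sum_jz_j^2v_j\Big|^2,\qquad T_4=x^4 .
\end{equation}

\emph{Term $i=3$.} Since $L^TL=x$, the $3\times3$ minors are $\pm xL_{ml}$. Equation~\eqref{trace} with $R'=R$ gives
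\begin{equation}
T_3=4x^2G .
\end{equation}

\emph{Term $i=1$.} The products of three $r_m$ are the entries of the adjugate of $R$. Using $(\tau_1\sigma_1)(\tau_2\sigma_2)=-\tau_3\sigma_3$, one checks that this matrix is $R'=-2z_1z_2z_3+\sum_jz_jv_j\tau_j\sigma_j$. It has $|u_0|^2=4e$ and $|u_j|^2=Ky_j-2e$. Equation~\eqref{trace} gives
\begin{equation}
T_1=4KG-24xe .
\end{equation}

\emph{Term $i=2$.} Say that $\{0,j\}$ and its complement have type $j$. Between sets of different types $i$ and $j$, the squared minor is $x_ix_j$. Within type $j$, it is $x_j^2$ for equal sets and $(x-x_j)^2$ for complementary sets. The products of type $1$ are $r_0r_1=v_1-2z_2z_3$ and $r_2r_3=v_1+2z_2z_3$. Define $h_1=\re(r_0r_1\bar r_2\bar r_3)=K-6y_2y_3$, and cyclically. Then
\begin{equation}\label{T2}
T_2=4\Big|\sum_jx_jv_j\Big|^2+2x\sum_j(x-2x_j)h_j .
\end{equation}

It remains to pass to the variables \eqref{invariants}. Fourier inversion over $j$ gives
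\begin{equation}
x_j=\frac\alpha3\big(s+\zeta^{j}\Delta+\zeta^{-j}\bar\Delta\big),\qquad
y_j=\frac\beta3\big(c-\zeta^{j}\Delta-\zeta^{-j}\bar\Delta\big).
\end{equation}
Hence $x=\alpha s$, and
\begin{equation}
\begin{aligned}
K&=\frac{\beta^2}{3}(2c^2+\rho),&\qquad \sum_jz_j^2v_j&=-\frac{\beta^2}{3}\big(4c\bar\Delta+\Delta^2\big),\\
e&=\frac{\beta^3}{27}(c^3-3c\rho-2\chi),&\qquad \sum_jx_jv_j&=\frac{\alpha\beta}{3}\big[(2c+s)\Delta-2\bar\Delta^2\big],\\
G&=\frac{\alpha\beta}{3}(sc+4\rho),&\qquad \sum_j(x-2x_j)h_j&=\frac{\alpha\beta^2}{3}\big[(3s+8c)\rho+8\chi\big].
\end{aligned}
\end{equation}
Substitution in Eqs.~\eqref{T04}--\eqref{T2} yields Eq.~\eqref{det}.

As a check, take $k_1=k_2=\pi/2$ and $k_3=0$. The three terms of $H$ then anticommute, so $\det H=(2\alpha+\beta)^4$. Equation~\eqref{det} gives the same polynomial for $(s,c,\rho,\chi)=(2,1,1,-1)$.

\end{document}
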